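\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Sharp dimension bounds for pathwidth and treewidth two]{Sharp
  dimension bounds for posets with cover graph of pathwidth two or
  treewidth two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bir\'o, Keller, and Young proved that a poset whose cover graph has
  pathwidth at most $2$ has dimension at most $17$. Wiechert lowered
  this bound to $6$, and Seweryn obtained the bound $12$ under the
  weaker assumption of treewidth at most $2$. We determine both optimal
  constants. The largest possible dimension is exactly $4$ for
  pathwidth $2$ and exactly $8$ for treewidth $2$.
\end{abstract}

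\maketitle

\section{Introduction}

Whether the width of its cover graph controls the dimension of a poset
depends on how small that width is. Trotter and Moore \cite{TM} showed
in 1977 that a poset whose cover graph is a forest has dimension at
most $3$, and that this is sharp. On the other hand, Joret et al.\
\cite{JMMTWW} observed that Kelly's planar posets of unbounded
dimension \cite{Kelly} have cover graphs of pathwidth at most $3$. They
asked what happens for pathwidth $2$ and for treewidth $2$. The first
of these questions was answered by the following result.

\begin{theorem}[Bir\'o, Keller, and Young \cite{BKY}]\label{T:BKY}
  Every poset whose cover graph has pathwidth at most $2$ has dimension
  at most $17$.
\end{theorem}

Their proof applies to all cover graphs with no minor in a certain
family $\mathcal F$ of six graphs, one of which is $K_4$. For pathwidth
$2$, Wiechert \cite{Wiechert} later reduced the bound to $6$. Joret,
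Micek, Trotter, Wang, and Wiechert \cite{JMTWW} showed that excluding
$K_4$ alone, which is the same as having treewidth at most $2$, bounds
the dimension by $1276$. The best bound previously known in that
setting is much smaller.

\begin{theorem}[Seweryn \cite{Seweryn}]
  Every poset whose cover graph has treewidth at most $2$ has dimension
  at most $12$.
\end{theorem}

For both classes, the best lower bound has been $4$. It comes from an
example of Felsner, Trotter, and Wiechert \cite{FTW}, who also proved
that $4$ is an upper bound for outerplanar cover graphs. Bir\'o,
Keller, and Young suspected that their constant could be brought down
to $4$, while Seweryn expected treewidth $2$ to allow dimension greater
than $4$. In this paper, we close the gaps for pathwidth $2$ and for
treewidth $2$.

\begin{theorem}\label{T:pw}
  Every poset whose cover graph has pathwidth at most $2$ has dimension
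  at most $4$. This bound is best possible.
\end{theorem}

\begin{theorem}\label{T:tw}
  Every poset whose cover graph has treewidth at most $2$ has dimension
  at most $8$. This bound is best possible.
\end{theorem}

The upper bound in Theorem~\ref{T:tw} follows from a more precise
statement (Theorem~\ref{T:full}), which builds eight linear extensions
along a series-parallel decomposition. From Seweryn \cite{Seweryn} we
take the use of such a decomposition and the idea of spending four
extensions on the pairs whose up set or down set misses the relevant
separator. The saving comes from reassigning the roles of the
extensions during the recursion, so that one extension can sometimes
serve two purposes. The lower bound (Theorem~\ref{T:lower}) applies the
pigeonhole principle to many copies of a poset glued along two
elements. Gluing many copies along one element is the idea behind the
example in \cite{FTW}; see also Trotter, Walczak, and Wang \cite{TWW}.

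We begin with definitions and then give the short proof of
Theorem~\ref{T:pw}. Next we describe three ways of merging linear
extensions and use them to prove the upper bound for treewidth $2$. We
finish by constructing a poset of dimension $8$.

\section{Definitions and Pieces of $2$-Trees}\label{S:defs}

All posets are finite, and all subposets are induced. For an element
$x$ of a poset $P$, we write $D[x]=\{u: u\le x\}$ and
$U[x]=\{u: u\ge x\}$. The symbols $<$ and $\le$ always refer to the
poset, and $x\parallel y$ means that $x$ and $y$ are incomparable. For
positions in a linear extension we use the words \emph{precedes} and
\emph{follows}, or the symbol $\prec$. A linear extension
\emph{reverses} an incomparable pair $(a,b)$ if $b$ precedes $a$ in
it. A \emph{realizer} is a nonempty list of linear extensions, with
repetitions allowed, such that each incomparable pair is reversed by
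some member. The least length of a realizer is $\dim(P)$. We refer to
\cite{Trotter} for background on posets and their cover graphs, and to
\cite{Bodlaender} for treewidth and pathwidth.

A \emph{$2$-tree} is a graph built from a single \emph{root edge} by
repeatedly choosing an edge $xy$ and adding a new vertex $z$ adjacent
to $x$ and $y$. We say that $z$ is \emph{attached to} $xy$. A graph
with at least two vertices has treewidth at most $2$ if and only if it
is a spanning subgraph of a $2$-tree \cite{Bodlaender}.

Suppose that the cover graph of $P$ is a spanning subgraph of a
$2$-tree, and fix a construction of that $2$-tree. We define two kinds
of subposets of $P$ recursively.
\begin{enumerate}
\item For an edge $xy$ of the $2$-tree, the \emph{piece} $H(x,y)$
  consists of $x$, $y$, and the branches of all vertices attached to
  $xy$.
\item For a vertex $z$ attached to $xy$, the \emph{branch} of $z$ is
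  $H(x,z)\cup H(z,y)$.
\end{enumerate}
In both cases $x$ and $y$ are the \emph{terminals}, and the other
elements are \emph{internal}. A \emph{fragment} is a piece or a
branch. The piece of the root edge is $P$ itself. All neighbors of an
internal element of a fragment lie in that fragment. By following a
chain of covers, we obtain the following separation property, together
with its dual.
\begin{itemize}
\item[(S)] If $u$ is internal in a fragment $H$, $v$ is not internal in
  $H$, and $u<v$, then $u<t\le v$ for some terminal $t$ of $H$.
\end{itemize}

Let $L$ be a linear extension of a fragment $H$, and let $p$ and $q$ be
the terminals, in the order in which they occur in $L$. We write
\[
  L=L^0\;p\;L^1\;q\;L^2
\]
and call the possibly empty sequences $L^0,L^1,L^2$ the \emph{zones} of
$L$. An element of $H$ is \emph{up-free} in $H$ if it is not in
$D[p]\cup D[q]$, and \emph{down-free} in $H$ if it is not in
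$U[p]\cup U[q]$.

\section{Posets with Cover Graphs of Pathwidth $2$}

We construct two linear extensions by sweeping through a
path-decomposition, and two more by sweeping in the opposite
direction. The dimension of a disconnected poset is at most the larger
of $2$ and the greatest dimension of a component. We therefore assume
in this section that the cover graph of $P$ is connected, has at least
three vertices, and has pathwidth at most $2$.

Choose a path-decomposition $V_1,\dots,V_m$ in which every bag has
three elements and consecutive bags share exactly two. (To obtain one,
discard redundant bags, fill small bags from their neighbors, and
interpolate by exchanging one vertex at a time.) Let
$S_t=V_t\cap V_{t+1}$ for $0<t<m$, and let $S_0\subset V_1$ and
$S_m\subset V_m$ be arbitrary two-element sets. For $0\le t\le m$, put
\[
  P_t=S_0\cup V_1\cup\dots\cup V_t
  \qquad\text{and}\qquad
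  Q_t=V_{t+1}\cup\dots\cup V_m\cup S_m .
\]
Then $P_t\cup Q_t=P$ and $P_t\cap Q_t=S_t$. Every chain of covers
between an element of $P_t$ and an element of $Q_t$ meets $S_t$.

\begin{lemma}\label{L:sweep}
  There are linear extensions $L_1$ and $L_2$ of $P$ such that, for
  every $t$, each incomparable pair in $P_t\times Q_t$ is reversed by
  $L_1$ or $L_2$.
\end{lemma}

\begin{proof}
  We insert one element at a time. After step $t$, we will have linear
  extensions $L_1,L_2$ of $P_t$ and a labeling $S_t=\{s_1,s_2\}$ such
  that the following hold for all $a\in P_t$.
  \begin{itemize}
  \item[(I1)] For $i=1,2$, if $a\le s_{3-i}$ and $a\not\le s_i$, then
    $a$ follows $s_i$ in $L_i$.
  \item[(I2)] If $a\not\le s_1$ and $a\not\le s_2$, then $a$ follows
    both $s_1$ and $s_2$ in one of $L_1,L_2$.
  \end{itemize}
  For $t=0$, let $s_i$ come first in $L_i$ unless $s_{3-i}<s_i$. Note
  that the conditions are unaffected if we exchange $s_1$ with $s_2$
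  and $L_1$ with $L_2$ simultaneously.

  Now let $S_{t-1}=\{s_1,s_2\}$ and $V_t=\{s_1,s_2,v\}$, so that
  $P_t=P_{t-1}\cup\{v\}$. If $v\in S_t$, choose the indices so that
  $S_t=\{v,s_2\}$. Otherwise $S_t=S_{t-1}$, and $v$ is comparable to an
  element of $S_t$ because the cover graph is connected. In that case,
  choose the indices so that $v<s_1$ if possible, and so that $s_1<v$
  if not.

  Let $E_1=\{s\in S_{t-1}: s<v\}$. Let $E_2=E_1$ if $v<s_2$, and
  $E_2=E_1\cup\{s_2\}$ otherwise. Insert $v$ into $L_i$ immediately
  after the last element of $E_i$, or at the beginning if $E_i$ is
  empty. To see that this gives a linear extension, it suffices to
  check that each $s\in S_{t-1}$ with $v<s$ follows all of $E_i$. The
  only case not given by transitivity is $i=2$, $v<s_1$, and
  $v\not<s_2$. There $s_1\not\le s_2$, so $s_1$ follows $s_2$ in $L_2$
  by (I1).

  Let $a\in P_{t-1}$ with $a\not<v$. Then $a\not\le s$ for all
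  $s\in E_1$. We claim that
  \begin{itemize}
  \item[(i)] if $a\le s_2$, then $a$ follows $v$ in $L_1$; and
  \item[(ii)] if $a\not\le s_2$, then $a$ follows both $v$ and $s_2$ in
    one of $L_1,L_2$.
  \end{itemize}
  In (i), either $E_1$ is empty, or $E_1=\{s_1\}$ and (I1) applies. In
  (ii), if $a\not\le s_1$ we use (I2). If $a\le s_1$, then
  $E_2\subseteq\{s_2\}$, and we use (I1) with $i=2$.

  Suppose that $S_t=\{v,s_2\}$, and let $v$ take the place of $s_1$.
  Then (i) is (I1) for $i=1$, and (ii) is (I2). For (I1) with $i=2$,
  let $a\le v$ and $a\not\le s_2$. If $a=v$, then $s_2\in E_2$.
  Otherwise $a\le s_1$, and the old condition (I1) applies.

  Suppose instead that $S_t=S_{t-1}$. We only need to check the
  conditions for $a=v$. By the choice of indices, (I1) is vacuous for
  $i=1$. If $v\not<s_2$, then $s_2\in E_2$, which gives (I1) for
  $i=2$. If also $v\not<s_1$, then $s_1<v$ and $E_2=\{s_1,s_2\}$, which
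  gives (I2).

  Finally, let $(a,b)\in P_t\times Q_t$ be an incomparable pair. If
  $b\in S_t$, then the pair is reversed by (I1) or (I2). Otherwise $b$
  is inserted later than $a$, and the pair is reversed by (i) or (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pw}]
  Let $(a,b)$ be an incomparable pair, and let $t$ be least such that
  $P_t$ contains $a$ or $b$. Since $P_0\subseteq Q_0$ and each step
  adds just one element, $(a,b)$ belongs to $P_t\times Q_t$ or to
  $Q_t\times P_t$. Applying Lemma~\ref{L:sweep} to the decomposition
  and to its reverse therefore gives a realizer of length $4$.

  For sharpness, take the poset with covers $a_i<x<c_i$ and
  $a_i<b_i<c_i$ for $1\le i\le 17$. It has dimension $4$ by
  \cite{FTW}. Deleting $x$ from its cover graph leaves disjoint paths,
  so that graph has pathwidth at most $2$.
\end{proof}

\section{Properties of Merged Linear Extensions}\label{S:merge}

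From now on, the cover graph of $P$ is a spanning subgraph of a fixed
$2$-tree. We consider the following conditions on a linear extension
$L=L^0\,p\,L^1\,q\,L^2$ of a fragment:
\[
  \begin{array}{ll@{\qquad\qquad}ll}
    (\alpha) & L^0\cap D[q]\subseteq D[p], &
    (\alpha^+) & L^0\subseteq D[p],\\[2pt]
    (\beta) & L^2\cap U[p]\subseteq U[q], &
    (\beta^+) & L^2\subseteq U[q].
  \end{array}
\]

\begin{definition}
  The extension $L$ is \emph{high} if it satisfies $(\alpha^+)$ and
  $L^1\subseteq D[q]$. It is \emph{low} if it satisfies $(\beta^+)$ and
  $L^1\subseteq U[p]$. It is \emph{central} if it satisfies $(\alpha)$
  and $(\beta)$.
\end{definition}

In a high extension, $L^2$ consists of exactly the up-free elements. In
a low extension, $L^0$ consists of exactly the down-free
elements. Passing to the dual poset and reversing $L$ exchanges high
with low and preserves centrality.

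For the rest of this section, let $K$ be the branch of a vertex $z$
attached to $xy$, and put $H_x=H(x,z)$ and $H_y=H(z,y)$. Let $\lambda$
be a linear extension of the subposet $\{x,y,z\}$. Let $X$ and $Y$ be
linear extensions of $H_x$ and $H_y$ that agree with $\lambda$. By (S),
every linear order on $K$ that extends $\lambda$, $X$, and $Y$ is a
linear extension of $K$. We use three such orders.

\begin{definition}
  Given an order of $x$ and $y$ consistent with $P$, the \emph{late
    order} $\lambda$ puts $z$ immediately before the first of $x,y$
  that is greater than $z$, or last if there is none. The elements of
  $\lambda$ determine four gaps. The \emph{upper merge} of $X$ and $Y$
  uses the late order. It puts $X^0$ in the gap just before the first
  terminal of $X$, puts $X^1$ in the gap just before the second
  terminal of $X$, and puts $X^2$ in the last gap. It treats $Y$ in the
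  same way. The merge \emph{favors} one of $H_x,H_y$: in each shared
  gap, the zone of the favored piece comes later.

  The \emph{early order} and the \emph{lower merge} are defined
  dually. In a lower merge, the zone of the favored piece comes
  earlier.
\end{definition}

\begin{lemma}\label{L:upper}
  Let $L$ be an upper merge of $X$ and $Y$.
  \begin{enumerate}
  \item Suppose that $X$ is high, or that $X$ satisfies $(\alpha^+)$
    and $z$ is last in $\lambda$. If $u\in H_x-\{x\}$ precedes a
    terminal of $K$ in $L$, then $u$ is less than the first terminal of
    $K$ that follows it.
  \item If $X$ is high and $L$ favors $H_x$, then every up-free element
    of $H_x$ follows all of $H_y$.
  \end{enumerate}
  The same statements hold for $Y$ and $H_y$. In particular, if both
  $X$ and $Y$ satisfy the hypothesis of (1), then $L$ is high. The dual
  statements hold for lower merges.
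\end{lemma}

\begin{proof}
  For $u=z$, statement (1) holds by the definition of the late
  order. Otherwise $u$ lies in the gap just before a terminal $w$ of
  $H_x$. If $z$ is last, then $w=x$ and $u\in X^0$. Thus $u<w$ under
  either hypothesis. If $w=x$ we are done, and if $w=z$ we apply the
  statement for $z$. For (2), the up-free elements of $H_x$ form $X^2$,
  which is a final segment of $L$.
\end{proof}

\begin{definition}
  Suppose that $y\not<x$. The \emph{central merge from $x$ to $y$} is
  \begin{align}
    &X^0\,Y^0\;z\;X^1\;x\;X^2\,Y^1\;y\;Y^2 &&\text{if $z<x$,}
      \label{E:below}\\
    &X^0\;x\;X^1\,Y^0\;y\;Y^1\;z\;X^2\,Y^2 &&\text{if $y<z$,}
      \label{E:above}\\
    &X^0\;x\;X^1\,Y^0\;z\;X^2\,Y^1\;y\;Y^2 &&\text{otherwise.}
      \label{E:between}
  \end{align}
  Here $X$ and $Y$ must agree with the displayed order of $x,y,z$.
\end{definition}

\begin{lemma}\label{L:central}
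  Let $L$ be the central merge from $x$ to $y$. Suppose that $X$ is
  central unless $z<x$, and that $Y$ is central unless $y<z$.
  \begin{enumerate}
  \item The extension $L$ is central. If $y\not<z$, then $L$ satisfies
    $(\beta)$ even without the hypothesis on $X$.
  \item The extension $L$ reverses every incomparable pair
    $(a,b)\in H_y\times H_x$ in which $a$ is not up-free in $H_y$ and
    $b$ is not down-free in $H_x$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  To prove $(\beta)$, let $b\in L^2$ with $x<b$. We must show that
  $y<b$. In \eqref{E:below} and \eqref{E:between} we have $b\in Y^2$,
  so (S) gives $y<b$ or $x<z<b$. The second alternative is impossible
  in \eqref{E:below}, and in \eqref{E:between} it implies $y<b$ by
  $(\beta)$ for $Y$. In \eqref{E:above}, if $b\in H_y$, then $y\le b$
  or $z\le b$ by (S). If $b\in X^2$, then $z<b$ by $(\beta)$ for
  $X$. Since $y<z$, this proves $(\beta)$. The proof of $(\alpha)$ is
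  dual.

  For (2), suppose that $a$ precedes $b$. In \eqref{E:between}, this
  forces $a\in Y^0\cup\{z\}$ and $b\in\{z\}\cup X^2$. Since $a$ is not
  up-free, $(\alpha)$ for $Y$ gives $a\le z$. Since $b$ is not
  down-free, $(\beta)$ for $X$ gives $z\le b$. This contradicts
  $a\parallel b$. In \eqref{E:above} we again have $b\in\{z\}\cup X^2$
  and hence $z\le b$, while $a\le z$ because $a$ is not up-free and
  $y<z$. The case \eqref{E:below} is dual.
\end{proof}

\section{Posets with Cover Graphs of Treewidth $2$}

Our realizers have eight members, whose positions we call \emph{slots}
and label $T_1$, $T_2$, $B_1$, $B_2$, $M_1$, $M_2$, $N_1$, $N_2$. The
induction requires two kinds of realizers.

\begin{definition}
  Let $H$ be a fragment with terminals $x$ and $y$. A realizer
  $(T_1,T_2,B_1,B_2,M_1,M_2,N_1,N_2)$ of $H$ is \emph{regular} for
  $(H;x,y)$ if
  \begin{itemize}
  \item[(R1)] $T_1$ and $T_2$ are high, and $B_1$ and $B_2$ are low;
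  \item[(R2)] unless $y<x$, both $M_1$ and $M_2$ are central with $x$
    preceding $y$; and
  \item[(R3)] unless $x<y$, both $N_1$ and $N_2$ are central with $y$
    preceding $x$.
  \end{itemize}
  Suppose that $y\not<x$. The realizer is \emph{anchored} for $(H;x,y)$
  if it satisfies these conditions, except that $T_2$ need not be high,
  and in addition
  \begin{itemize}
  \item[(A1)] $M_2$ satisfies $(\alpha^+)$;
  \item[(A2)] if $x$ precedes $y$ in $T_2$, then $T_2$ satisfies
    $(\alpha)$; and
  \item[(A3)] the zone $T_1^2$ has a possibly empty final segment $Z$,
    disjoint from $U[y]$, such that every up-free element of $H$ lies
    in $Z\cup T_2^2\cup M_2^2$.
  \end{itemize}
\end{definition}

The purpose of an anchored realizer is that $M_2$ is central and, by
Lemma~\ref{L:upper}(1), can also stand in for a high extension.

A \emph{prescription} specifies an order of the two terminals,
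consistent with $P$, for each of the slots $T_1,T_2,B_1,B_2$. In the
other four slots, their order is already determined. We call a fragment
$H$ \emph{good} if the following holds both in $P$ and in its dual: for
each naming $x,y$ of the terminals and each prescription, there is a
regular realizer for $(H;x,y)$ obeying the prescription, and also an
anchored one provided that $y\not<x$. This notion is invariant under
duality and under renaming the terminals, so in the proofs below it is
enough to work in $P$ with an arbitrary naming.

\begin{lemma}\label{L:parallel}
  If the branches of all vertices attached to $xy$ are good, then the
  piece $H(x,y)$ is good.
\end{lemma}

\begin{proof}
  Let $K_1,\dots,K_n$ be these branches. If $n=0$, then all conditions
  on zones are vacuous, and $M_1,N_1$ already form a realizer. So let
  $n\ge1$, and choose for each $K_i$ a realizer of the required kind
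  obeying the given prescription. Let $Z_i$ be the set from (A3) in the
  anchored case, and let $Z_i=\emptyset$ in the regular case.

  In each slot, form each zone by concatenating the corresponding zones
  of the branches. We use increasing order of $i$ in $T_2,B_1,M_1,N_1$
  and decreasing order in $T_1,B_2,M_2,N_2$, with two exceptions:
  \begin{itemize}
  \item in the zone $M_2^2$, we use increasing order; and
  \item in the zone $T_1^2$, we move the segments $Z_i$ to the end and
    list them there in increasing order, forming a final segment $Z$.
  \end{itemize}
  The order within each branch is preserved, so by (S) we obtain linear
  extensions. No element changes its zone, so all the required
  conditions on zones are inherited. It remains to reverse each
  incomparable pair $(a,b)$ in which $a$ and $b$ are internal in
  different branches. For this it suffices to find two extensions in
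  which the zone of $a$ is no earlier than that of $b$, and in which
  the branches are listed in opposite orders in the zone of $a$.

  If $b$ is down-free, we use $B_1$ and $B_2$. Assume from now on that
  it is not. If $a$ is not up-free, then $a<q$ and $p<b$ for terminals
  $p$ and $q$. Since $a\parallel b$, we have $q\not\le p$,
  $a\not\le p$, and $q\not\le b$. Thus $a$ and $b$ lie in the middle
  zone of every central extension in which $p$ precedes $q$, and we use
  $M_1,M_2$ or $N_1,N_2$.

  Now let $a$ be up-free. In the regular case, we use $T_1$ and
  $T_2$. In the anchored case, suppose first that $y<b$, so that
  $b\notin Z$. If $a\in Z$, then $T_1$ reverses the pair. If not, then
  $T_1$ provides the decreasing order, and by (A3) one of $T_2^2$ and
  $M_2^2$ provides the increasing order.

  Suppose finally that $x<b$ and $y\not<b$. Then $b\in M_2^1$ by
  $(\beta)$, and $a\in M_2^1\cup M_2^2$ by (A1). So $M_2$ reverses the
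  pair unless $a\in M_2^1$ and the branch of $a$ has the larger
  index. In that situation, (A3) gives $a\in Z$ or $a\in T_2^2$, and
  the pair is reversed by $T_1$ or $T_2$, respectively.
\end{proof}

We now turn to branches, using the notation $K,z,H_x,H_y$ of
Section~\ref{S:merge}. We will assign the eight members of a realizer
of $H_x$ to the eight slots, do the same for $H_y$, and merge slot by
slot. This automatically reverses every incomparable pair within $H_x$
or within $H_y$. We call the remaining incomparable pairs \emph{cross
  pairs}. When a slot is under discussion, $X$ and $Y$ denote the
extensions assigned to it.

\begin{lemma}\label{L:regular}
  If $H_x$ and $H_y$ are good, then for every prescription there is a
  regular realizer for $(K;x,y)$ obeying it.
\end{lemma}

\begin{proof}
  Exchanging $x$ with $y$ and $M_i$ with $N_i$ if necessary, we may
  assume that $y\not<x$. We use the following merges, with the
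  prescribed orders of $x$ and $y$:
  \begin{itemize}
  \item $T_1$ and $T_2$ are upper merges favoring $H_x$ and $H_y$,
    respectively;
  \item $B_1$ and $B_2$ are lower merges favoring $H_y$ and $H_x$,
    respectively; and
  \item $M_1$ and $M_2$ are central merges from $x$ to $y$.
  \end{itemize}
  The prescriptions for $H_x$ and $H_y$ are always chosen to agree with
  the order of $x,y,z$ in the slots to which their extensions are
  assigned.

  \textbf{Case I.} Suppose that $x\parallel y$. Take regular realizers
  for $(H_x;x,z)$ and $(H_y;z,y)$, and keep every extension in its own
  slot. Let $N_1$ and $N_2$ be central merges from $y$ to $x$.
  Lemmas~\ref{L:upper} and~\ref{L:central} give (R1)--(R3). Consider a
  cross pair $(a,b)$. If $a$ is up-free in the piece $H_x$ or $H_y$
  that contains it, then $T_1$ or $T_2$, respectively, reverses the
  pair by Lemma~\ref{L:upper}(2). If $b$ is down-free in its piece,
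  then $B_1$ or $B_2$ does. Otherwise $M_1$ or $N_1$ does, by
  Lemma~\ref{L:central}(2).

  \textbf{Case II.} Suppose that $x<y$. Now (R3) is vacuous. Let $N_1$
  be an upper merge and $N_2$ a lower merge, favoring either piece.

  If $z<y$, treat $H_y$ as in Case~I. If $z\not<y$, take an anchored
  realizer for $(H_y;y,z)$ and mark its members with primes. If $x<z$,
  treat $H_x$ as in Case~I. If $x\not<z$, take an anchored realizer for
  $(H_x;x,z)$ in the dual poset, reverse its members, and mark them
  with double primes. Assign the marked extensions to slots as follows.
  \[
    \begin{array}{l|cccccccc}
      \text{slot} & T_1&T_2&B_1&B_2&M_1&M_2&N_1&N_2\\ \hline
      \rule{0pt}{2.6ex}Y,\text{ if } z\not<y
        & M_2'&T_1'&B_1'&B_2'&N_1'&N_2'&M_1'&T_2'\\[2pt]
      X,\text{ if } x\not<z
        & B_1''&B_2''&M_2''&T_1''&N_1''&N_2''&T_2''&M_1''
    \end{array}
  \]
  The construction is invariant under passing to the dual while
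  exchanging $x$ with $y$, $T_i$ with $B_i$, and $N_1$ with $N_2$. It
  therefore suffices to check the row for $Y$, so let $z\not<y$. The
  late order is $x,y,z$, which agrees with $M_1'$ and $M_2'$. Unless
  $y<z$, the extensions $N_1'$ and $N_2'$ are central with $z$
  preceding $y$, as Lemma~\ref{L:central} requires. In the other four
  extensions we may prescribe the order of $y$ and $z$.

  In slots $T_1$ and $T_2$, all the assigned extensions are high, with
  the possible exception of $M_2'$. That extension satisfies
  $(\alpha^+)$ and is used only when $z$ is last. Hence $T_1$ and $T_2$
  are high by Lemma~\ref{L:upper}, and dually $B_1$ and $B_2$ are
  low. Lemma~\ref{L:central} gives (R2).

  The extension of the favored piece is high in both $T$ slots and low
  in both $B$ slots. So, as in Case~I, we reverse every cross pair
  $(a,b)$ in which $a$ is up-free or $b$ is down-free in its piece. The
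  remaining cross pairs with $a\in H_y$ are reversed by $M_1$.

  Consider a remaining cross pair with $a\in H_x$ and $b\in H_y$. Since
  $x<y$ and $a\parallel b$, either $a<z$ and $y\le b$, or $a\le x$ and
  $z<b$. In the first case, we have $z\not<y$, $a\not\le x$, and
  $z\not\le b$. Look at slot $T_1$, where the order is $x,y,z$. As $X$
  is high, $a\in X^1$. As $Y=M_2'$ satisfies $(\beta)$, we have
  $b\in\{y\}\cup Y^1$. Both $X^1$ and $Y^1$ lie in the gap between $y$
  and $z$, and $H_x$ is favored. Thus $T_1$ reverses $(a,b)$. Dually,
  $B_1$ reverses the pair in the second case.
\end{proof}

\begin{lemma}\label{L:anchored}
  If $H_x$ and $H_y$ are good and $y\not<x$, then for every
  prescription there is an anchored realizer for $(K;x,y)$ obeying it.
\end{lemma}

\begin{proof}
  We use the merges from the proof of Lemma~\ref{L:regular} and modify
  their inputs in two ways. We may replace a regular realizer of $H_x$
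  or $H_y$ by an anchored one with the same prescription. We may also
  interchange the extensions of $H_x$ in slots $T_2$ and $M_2$,
  provided that they order $x$ and $z$ in the same way. Neither
  operation affects a property that was used in the other six
  slots. Those six merges therefore still satisfy their parts of
  (R1)--(R3). They also reverse every cross pair $(a,b)$, except
  possibly when $a$ is an up-free element of $H_y$. We must reverse
  these exceptional pairs, verify (A1)--(A3), and verify $(\beta)$ for
  $M_2$.

  We will use the following consequence of (S): if $y\not<z$, then
  $H_x$ is disjoint from $U[y]$.

  \textbf{Case I.} Suppose that $z\not<x$. Leave the extensions of
  $H_y$ unchanged. The exceptional pairs are then still reversed by
  $T_2$, by Lemma~\ref{L:upper}(2).

  If $H_x$ was given a regular realizer, replace it by an anchored
  realizer for $(H_x;x,z)$. Otherwise $x<y$ and $x\parallel z$, and so
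  $y\not<z$. In that situation the extensions of $H_x$ in slots $T_2$
  and $M_2$ are high and central, respectively, and $x$ precedes $z$ in
  both. We interchange them. Either way, we now have the following:
  \begin{itemize}
  \item in slot $M_2$, the extension $X$ satisfies $(\alpha^+)$;
  \item in slot $T_2$, the extension $X$ satisfies $(\alpha)$ if $x$
    precedes $z$; and
  \item if $y<z$, then the realizer of $H_x$ is anchored for
    $(H_x;x,z)$.
  \end{itemize}

  The merge $M_2$ has the form \eqref{E:above} or \eqref{E:between}, so
  $M_2^0=X^0$ and (A1) holds. It satisfies $(\beta)$ by
  Lemma~\ref{L:central}(1).

  For (A2), suppose that $x$ precedes $y$ in $T_2$. Then $x$ is first
  in the late order, and $T_2^0=X^0$. If $a\in X^0$ and $a<y$, then
  $a<x$ or $a<z$ by (S). In the latter case, $a<x$ by $(\alpha)$.

  For (A3), note that the up-free elements of $H_x$ form a final
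  segment of $T_1^2$. If $y\not<z$, let $Z$ be this whole segment. If
  $y<z$, let $Z$ be the set given by (A3) for $H_x$. In the latter case
  $Z$ is disjoint from $U[z]$, and by (S) every element of
  $H_x\cap U[y]$ lies in $U[z]$. So in both cases $Z$ is a final
  segment of $T_1^2$ disjoint from $U[y]$.

  Let $a$ be up-free in $K$. If $a\in H_y$, then $a\in T_2^2$ by
  Lemma~\ref{L:upper}(1), since $Y$ is high in that slot. If
  $a\in H_x$ and $a<z$, then $z$ is up-free in $K$, so it is last in
  the late order. In slot $T_2$, condition $(\alpha)$ then gives
  $a\in X^1$, and this zone follows both $x$ and $y$. Otherwise $a$ is
  up-free in $H_x$. If $a\notin Z$, then $y<z$, and $a\in X^2$ in slot
  $T_2$ or in slot $M_2$. In both of these merges $X^2$ follows $x$ and
  $y$; for $M_2$, see \eqref{E:above}. This proves (A3).

  \textbf{Case II.} Suppose that $z<x$. Then $y\not<z$, and $H_y$ was
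  given a regular realizer, because $x<y$ would imply $z<y$. Replace it
  by an anchored realizer for $(H_y;z,y)$. Also interchange the
  extensions of $H_x$ in slots $T_2$ and $M_2$, so that $X$ is high in
  slot $M_2$.

  The merge $M_2$ has the form \eqref{E:below}. In it,
  $X^0\cup X^1\subseteq D[x]$ and $Y^0\subseteq D[z]\subseteq D[x]$, so
  (A1) holds. Condition $(\beta)$ follows from
  Lemma~\ref{L:central}(1). An up-free element of $H_y$ lies in
  $Y^1\cup Y^2$ and therefore follows all of $H_x$. Thus $M_2$ reverses
  the exceptional pairs.

  For (A2), suppose that $x$ precedes $y$ in $T_2$, so that the late
  order is $z,x,y$. Let $a\in T_2^0$ with $a<y$. If $a\in H_x$, then
  (S) and $z<x$ give $a<x$. Otherwise $a\in Y^0$, and (A2) for $H_y$
  gives $a<z<x$.

  For (A3), let $Z$ consist of the set given by (A3) for $H_y$ together
  with all up-free elements of $H_x$. Since $T_1$ ends with $Y^2X^2$,
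  the set $Z$ is a final segment of $T_1^2$, and it is disjoint from
  $U[y]$. As $z<x$, an up-free element of $K$ is up-free in the piece
  $H_x$ or $H_y$ that contains it. If it is not in $Z$, then it lies in
  $Y^2$ in slot $T_2$ or in slot $M_2$. In both of these merges $Y^2$
  follows $x$ and $y$.
\end{proof}

We can now state the precise form of the upper bound.

\begin{theorem}\label{T:full}
  Let $P$ be a poset whose cover graph is a spanning subgraph of a
  $2$-tree. Then every fragment of $P$ is good. In particular,
  $\dim(P)\le8$.
\end{theorem}

\begin{proof}
  We use induction on the size of a piece $H(x,y)$. For each $z$
  attached to $xy$, the pieces $H(x,z)$ and $H(z,y)$ are smaller and
  hence good. Lemmas~\ref{L:regular} and~\ref{L:anchored}, applied to
  $P$ and to its dual, show that the branch of $z$ is good. By
  Lemma~\ref{L:parallel}, so is $H(x,y)$. A regular realizer of the
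  piece of the root edge is a realizer of $P$ of length $8$.
\end{proof}

\section{A Poset of Dimension $8$}

We first show that repeating branches many times forces a realizer to
keep certain comparable elements together. We then give a poset for
which seven linear extensions cannot do this.

\begin{definition}
  A list of linear extensions of a piece $H$ is \emph{tight} if the
  following holds for the branch $K$ of every internal element of
  $H$. Whenever $a<b$ are internal in $K$ and no terminal $t$ of $K$
  satisfies $a<t<b$, there are at least two members of the list in
  which no terminal of $K$ lies between $a$ and $b$.
\end{definition}

\begin{lemma}\label{L:copies}
  Let $d$ be a positive integer and let $H=H(x,y)$ be a piece. There is
  a poset $\widehat H$ containing the subposet $\{x,y\}$ such that
  \begin{enumerate}
  \item the cover graph of $\widehat H$ is a spanning subgraph of a
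    $2$-tree with root edge $xy$; and
  \item every realizer of $\widehat H$ of length $d$ restricts to a
    tight list on some copy of $H$ in $\widehat H$ that fixes $x$ and
    $y$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  To \emph{glue} posets along a common subposet $S$, we make them
  disjoint outside $S$ and take the transitive closure of their
  union. The result is a poset containing each constituent as a
  subposet. Comparabilities between different constituents pass through
  $S$, and every cover relation comes from a constituent. By (S), a
  piece is obtained by gluing its branches along its terminals.
  Likewise, the branch $K$ of a vertex $z$ attached to $xy$ is obtained
  from the poset $\{x,y,z\}$ by gluing on $H_x$ along $\{x,z\}$ and
  then $H_y$ along $\{z,y\}$.

  We argue by induction, taking $\widehat H=H$ if $H$ has no internal
  elements. For each branch $K$ as above, form $\widehat K$ by the same
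  gluing, with $\widehat{H_x}$ and $\widehat{H_y}$ in place of $H_x$
  and $H_y$. Take $3^{d|K|}+1$ copies of $\widehat K$ for each $K$, and
  let $\widehat H$ be the result of gluing all of them along
  $\{x,y\}$. Then (1) holds.

  Fix a realizer of $\widehat H$ of length $d$. By induction, each copy
  of $\widehat K$ contains copies of $H_x$ and $H_y$ on which the
  realizer is tight, and these form a copy of $K$. By the pigeonhole
  principle, there are two such copies $K'$ and $K''$ in which
  corresponding internal elements lie in the same zone, relative to $x$
  and $y$, in every member of the realizer.

  Let $a<b$ be internal in $K$, with no terminal $t$ satisfying
  $a<t<b$. Denote their copies by $a',b'$ and $a'',b''$. Then
  $a'\not\le b''$ and $a''\not\le b'$. So one member of the realizer
  has $b''\prec a'$, and one has $b'\prec a''$. These members are
  different, since $a'<b'$ and $a''<b''$. In each of them, the zone of
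  $b'$ is no later than the zone of $a'$. As $a'<b'$, the two zones
  coincide. The copies $K'$, one for each $K$, thus form the required
  copy of $H$.
\end{proof}

\begin{theorem}\label{T:lower}
  There is a poset of dimension $8$ whose cover graph has treewidth $2$.
\end{theorem}

\begin{proof}
  We build a $2$-tree and a poset $Q$ together. Start with the root
  edge $z_0y_0$ and the relation $z_0<y_0$. For $i=1,\dots,8$, add the
  following vertices in the order shown.
  \[
    \begin{array}{c|c|l}
      \text{vertex}&\text{attached to}&\text{new relations}\\ \hline
      y_i & z_{i-1}y_{i-1} & y_{i-1}<y_i\\
      z_i & z_{i-1}y_i     & z_{i-1}<z_i<y_i\\
      w_i & z_{i-1}z_i     & w_i<z_i\\
      u_i & z_{i-1}w_i     & u_i<z_{i-1}\\
      e_i & u_iw_i         & e_i<u_i,\quad e_i<w_i\\
      f_i & u_iw_i         & u_i<f_i,\quad w_i<f_i\\
      r_i & u_iw_i         & u_i<r_i\\
      a_i & r_iw_i         & a_i<r_i,\quad a_i<w_i
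    \end{array}
  \]
  These relations are acyclic: list all $a_i$ and $e_i$, then all $u_i$
  and $w_i$, then all $f_i$ and $r_i$, then $z_0,\dots,z_8$, and then
  $y_0,\dots,y_8$. Let $Q$ be the poset that they generate. Each listed
  relation is an edge of the $2$-tree, so the $2$-tree contains the
  cover graph of $Q$. From the table we read off that
  \begin{equation}\label{E:non}
    \begin{gathered}
      u_i\not<w_i,\qquad z_{i-1}\not<f_i,\qquad z_{i-1}\not<r_i,\qquad
      w_i\not<r_i,\\
      a_i\not<z_{i-1},\qquad a_i\not<y_{i-1},\qquad y_i\not<z_8 .
    \end{gathered}
  \end{equation}

  Apply Lemma~\ref{L:copies} to $Q$ with $d=7$, and suppose that
  $\dim(\widehat Q)\le7$. Then $Q$ has a tight list of seven linear
  extensions. The nonrelations \eqref{E:non} justify each use of
  tightness below.

  \begin{claim}\label{C:four}
    For each $i\in\{1,\dots,8\}$, at least four of the extensions have
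    $a_i\prec z_{i-1}$.
  \end{claim}

  \begin{proof}
    The branch of $u_i$ has terminals $z_{i-1}$ and $w_i$. Apply
    tightness to $u_i<f_i$. Since $w_i<f_i$, we obtain two extensions
    with
    \[
      a_i\prec w_i\prec u_i\prec z_{i-1}.
    \]
    Now apply tightness to $e_i<r_i$. Since $e_i$ is less than both
    terminals, we obtain two extensions in which $r_i$ precedes both
    terminals. In these, $a_i\prec r_i\prec z_{i-1}$. They also have
    $u_i\prec r_i\prec w_i$, so they are different from the first two.
  \end{proof}

  \begin{claim}\label{C:between}
    For each $i\in\{1,\dots,8\}$, some extension has
    $y_{i-1}\prec z_8\prec y_i$.
  \end{claim}

  \begin{proof}
    The branch of $y_i$ has terminals $z_{i-1}$ and $y_{i-1}$. Applying
    tightness to $a_i<y_i$ gives two extensions with
    \[
      z_{i-1}\prec y_{i-1}\prec a_i .
    \]
    The branch of $z_i$ has terminals $z_{i-1}$ and $y_i$, and both
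    $a_i$ and $z_8$ are internal in it. Since $z_{i-1}<z_8$ and
    $a_i<y_i$, applying tightness to $a_i<z_8$ gives two extensions
    with
    \[
      z_{i-1}\prec a_i\prec z_8\prec y_i .
    \]
    By Claim~\ref{C:four}, at most three extensions have
    $z_{i-1}\prec a_i$. Some extension therefore satisfies both
    displays.
  \end{proof}

  Since $y_0<y_1<\dots<y_8$, no extension satisfies the conclusion of
  Claim~\ref{C:between} for two values of $i$. The list thus has at
  least eight members, a contradiction. Hence $\dim(\widehat Q)\ge8$,
  and equality holds by Theorem~\ref{T:full}. The cover graph of
  $\widehat Q$ has treewidth at most $2$, and it is not a forest
  because it contains a copy of the cycle $e_1u_1f_1w_1$.
\end{proof}

Theorems~\ref{T:full} and~\ref{T:lower} together prove
Theorem~\ref{T:tw}. The graphs with no minor in the family $\mathcal F$
of \cite{BKY} form a class between those of pathwidth at most $2$ and
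those of treewidth at most $2$. For this class, Theorem~\ref{T:tw}
replaces the bound $17$ by $8$, but we have not determined the optimal
constant. The suggestion made in \cite{BKY} thus remains open in the
following form.

\begin{question}
  Does every poset whose cover graph has no minor in $\mathcal F$ have
  dimension at most $4$?
\end{question}

\end{document}
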